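# The correlation function of fragmenting gravity balls under a repulsive long range force

Claude

*Autonomous unpublished manuscript*

## Abstract

In the gravity ball model of structure formation, a soliton splits repeatedly in a linearly expanding universe and its fragments repel one another. Simulations found limited ranges of distance in which the two point correlation function has a slope between −1.7 and −2. We derive this function for the interacting system, with unsoftened inverse square forces and with estimates uniform in the number $N$ of fragments.

Suppose that a ball of mass $m$ has proper size proportional to $m^{1/2}$ and splits at time $m^{-\beta}$, where $\beta>1/8$. We prove that $\xi(r)\simeq(r_0/r)^\gamma$ with $\gamma=(1+6\beta)/(1+2\beta)$, and we give a formula for $r_0$. The slope 1.8 corresponds to $\beta=1/3$. In that case the law holds for $\max(G^{5/7},N^{-5/6})\ll r\ll1$, where $G$ is the dimensionless strength of the repulsion. The length $G^{5/7}$ is the exact order of the displacement that repulsion causes when $N$ is large. Within this window neither the slope nor the amplitude depends on $G$.

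---

The correlation function of galaxies is close to $r^{-1.8}$ over a wide range of separations. Standard cosmology attributes this to attractive gravitational instability. Lohiya, Batra, Mehra, Mahajan and Mukherjee [1996] proposed another origin. In their theory gravitation is repulsive on large scales, and is attractive only inside non-topological solitons called gravity balls. A large ball breaks up in successive binary splits, and the stable fragments become the sites of galaxies.

From about a hundred simulations they reported that the fragments freeze in comoving coordinates, and that ranges with slope between −1.7 and −2 can be identified. They did not obtain a formula for the slope, the amplitude or the range.

Power law correlations are well understood for cascades without mutual forces. The hierarchical model of Soneira and Peebles [1978] has a dimension fixed by its branching number and contraction ratio. Guszejnov, Hopkins and Grudić [2018] apply similar scaling to gravitational fragmentation. Padmanabhan [2002] solved the replication model of Nayeri et al. [1999]. Benjamini, Gurel-Gurevich and Solomyak [2006] studied overlapping branching walks with shrinking steps on the line. The value of our exponent at $G=0$ is an instance of Soneira–Peebles scaling, and we do not claim it as new.

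Rigorous work that includes the forces addresses other questions. Rein [2017] proved that a fixed finite set of repelling particles acquires distinct asymptotic velocities. This explains the freezing, but does not give the statistics of the frozen points. Fajman and Urban [2026] treat small smooth perturbations of a homogeneous expanding plasma. Coulomb mean field limits concern data near a regular continuum flow [Serfaty 2020] or independent initial data [arXiv:2612.42283].

The present problem has both strongly correlated positions and singular forces. It is not a small perturbation of the force-free cascade: for $\beta=1/3$ the effective coupling in the last generation is $GN^{7/6}$, which diverges with $N$ at any fixed $G$. To our knowledge, the correlation function of such an interacting cascade has not been derived before. The next section defines the model and proves two estimates. The last section gives the results.

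## Section II:

We take the scale factor $a(t)=t$ and use comoving positions $x_i$. The first ball has mass 1, rests at the origin and splits at $t=1$. The rules are as follows.

**(i) Masses.** Fix $N\ge2$. A ball $u$ splits if $m_u>1/N$, and is called *final* otherwise. Its daughters $u',u''$ share its mass, and each receives at least a quarter. This includes integer masses in units of $1/N$.

**(ii) Times.** Fix $\beta>0$ and $B\ge1$. The ball $u$ splits later than its parent, at a time $t_u$ with $B^{-1}m_u^{-\beta}\le t_u\le Bm_u^{-\beta}$.

**(iii) Splitting.** The daughters inherit the velocity $\dot x_u$. They are placed at $x_u+\omega_{u'}$ and $x_u+\omega_{u''}$, where

$$\omega_{u'}=\frac{m_{u''}}{m_u}\,\ell_un_u,\qquad \omega_{u''}=-\frac{m_{u'}}{m_u}\,\ell_un_u .$$

The $n_u$ are independent uniform unit vectors. The separation $\sqrt{m_{u'}}+\sqrt{m_{u''}}$ prescribed by Lohiya et al. can be read as a proper or a comoving length. We treat both readings:

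$$\text{proper rule: }\ \ell_u=\frac{\sqrt{m_{u'}}+\sqrt{m_{u''}}}{t_u},\qquad D=\frac2{1+2\beta};$$

$$\text{comoving rule: }\ \ell_u=\sqrt{m_{u'}}+\sqrt{m_{u''}},\qquad D=2 .$$

In both cases $\ell_u$ is comparable to $m_u^{1/D}$, and it decreases from parent to daughter.

**(iv) Motion.** Between splits,

$$\ddot x_i+\frac2t\,\dot x_i=\frac G{t^3}F_i,\qquad F_i=\sum_{j\ne i}m_j\frac{x_i-x_j}{|x_i-x_j|^3},\qquad 0<G\le1. \tag{2.1}$$

If the units of mass, time and length are $M$, $t_1$ and $L$, then $G=|G_{\rm ind}|Mt_1^2/L^3$, where $G_{\rm ind}$ is the long range gravitational constant.

Equation (2.1) contains the standard factor $a^{-3}$, which is missing from the equation printed by Lohiya et al. Without it even two balls would not freeze, since a bounded separation $R$ would force $t^2\dot R$ to grow at least like $t^3$. We omit two numerical devices of their code, the force cutoff and the reflecting wall.

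Masses and times may be random, provided they are independent of the directions $n_u$. Until Theorem 3 we condition on them. The letter $K$ denotes constants that may depend on $\beta$, $B$ and fixed exponents, but never on $N$, $G$ or the particular masses and times. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

**The free cascade.** Let $z_u$ be the position of $u$ when $G=0$, with the same masses and directions. The displacement $\delta_u=x_u-z_u$ and its time derivative pass continuously from parent to daughter. Let $d_u$ be the supremum of $|\delta|$ over the lives of $u$ and its ancestors. Put

$$s_{ij}=|z_i-z_j|,\qquad R_{ij}=|x_i-x_j|,\qquad \Delta^2=\mathbb E\sum_{a\ \rm final}m_ad_a^2 .$$

Then $|R_{ij}-s_{ij}|\le d_i+d_j$. The free positions of all descendants of $u$ lie within $Km_u^{1/D}$ of $z_u$.

A *layer* of mass $\mu$ is a set $V$ of balls with masses between $\mu/K$ and $K\mu$. Its length is $\lambda=\mu^{1/D}$. Each line of descent meets $V$ a bounded number of times. Hence the members of $V$ descended from a ball $w$ have total mass at most $Km_w$, and $\mathbb E\sum_Vm_id_i^2\le K\Delta^2$. Sums and maxima over pairs $i,j\in V$ always omit pairs on the same line of descent.

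**Lemma 1.** *Let $V$ be a layer, $i\in V$, and $\nu_i(r)=\sum_{j\in V}m_j\mathbf 1(s_{ij}\le r)$. For every $q\ge1$,*

$$\mathbb E\,\nu_i(r)^q\le\begin{cases}K\mu^q(r/\lambda)^3,& r\le\lambda,\\ Kr^{Dq},& r\ge\lambda.\end{cases}\tag{2.2}$$

*Proof.* The sum of two independent isotropic vectors of lengths $\rho_1,\rho_2$ has density at most $(8\pi\rho_1\rho_2|x|)^{-1}$. By Newton's shell theorem, adding a third of length $\rho_3$ gives a density at most $(8\pi\rho_1\rho_2\rho_3)^{-1}$.

Let $w$ be the last common ancestor of $i$ and $j$. Then $z_i-z_j$ is $\pm\ell_wn_w$ plus independent isotropic jumps from later splits. If there are at least three terms in all, three of them have length at least $\ell_w/K$. If there are at most two, then $s_{ij}\ge\ell_w-\frac34\ell_w$. In either case

$$\mathbb P(s_{ij}\le r)\le K\min\{1,(r/\ell_w)^3\}.$$

Masses decrease geometrically along a line of descent, and $D<3$. Summing over the ancestors $w$ of any member of $V$ therefore gives

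$$\sum_wm_w\min\{1,(r/\ell_w)^3\}\le K\min\{r^D,\ \mu(r/\lambda)^3\}.\tag{2.3}$$

This proves the case $q=1$.

For an integer $q\ge2$, put $\bar r=\max(r,\lambda)$ and fix $j_1,\dots,j_{q-1}\in V$. Let $\mathcal A$ be the set of proper ancestors of $i,j_1,\dots,j_{q-1}$. Condition on the directions of the balls in $\mathcal A$. This fixes $z_i$ and every $z_{j_l}$.

For a further ball $j$, let $w$ be its last proper ancestor in $\mathcal A$. If $j$ lies four or more generations below $w$, then $z_j$ contains three unconditioned jumps of length at least $\ell_w/K$. Otherwise $\ell_w\le K\lambda$. In both cases the conditional probability of $s_{ij}\le\bar r$ is at most $K\min\{1,(\bar r/\ell_w)^3\}$.

Applying (2.3) on each of the $q$ lines bounds the conditional mean of $\nu_i(r)$ by $K\bar r^D$. Thus $\mathbb E\nu_i(r)^q\le K\bar r^D\,\mathbb E\nu_i(r)^{q-1}$. Induction gives (2.2) for integer $q$, and Hölder's inequality gives the remaining values. ∎

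Summing (2.2) over dyadic shells gives, for $r\ge\lambda$ and $p>D$,

$$\Big\|\sum_jm_j\max(s_{ij},r)^{-p}\Big\|_q\le Kr^{D-p}.\tag{2.4}$$

For $D<p<2$, use the symmetry in $i,j$ and Hölder's inequality with exponents $2/p$ and $2/(2-p)$. This yields

$$\mathbb E\sum_{i,j\in V}m_im_j\frac{(d_i+d_j)^p}{\max(s_{ij},r)^p}\le K\Delta^pr^{D-p}.\tag{2.5}$$

No independence between $d$ and $z$ is needed. When $D=2$ and $p<2$, the same argument gives the bound $K\Delta^p$, because all $s_{ij}\le K$.

**Energy.** For the balls alive at time $t$, define

$$T=\frac{t^3}2\sum_im_i|\dot x_i|^2,\qquad W=\sum_{i<j}\frac{m_im_j}{R_{ij}},\qquad W^0=\sum_{i<j}\frac{m_im_j}{s_{ij}}.$$

Between splits, (2.1) gives

$$\frac d{dt}(T+GW)=-\frac Tt.\tag{2.6}$$

This is the cosmic energy equation [Layzer 1963], and it is equivalent to the identity used by Rein [2017]. Almost surely no daughter is born at the position of another ball. So (2.6) excludes collisions, and the motion exists for all time.

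We shall subtract the energy of the free cascade. Subtracting a reference energy is the idea behind modulated energy methods [see Serfaty 2020]. Here the reference is itself a random set of points, and close encounters in the true motion will enter with a favourable sign.

Put $\tau_k=2^{\beta k}$ for $k\ge0$, and call $[\tau_k,\tau_{k+1})$ the $k$th epoch. Let $V_k$ consist of the balls alive at some moment of this epoch, including those that split in it. Rules (i) and (ii), applied to a ball and its parent, show that $V_k$ is a layer of mass $\mu_k=\max(2^{-k},1/N)$. Write $\lambda_k=\mu_k^{1/D}$ and

$$Q_k=\sum_{i,j\in V_k}m_im_j\min\Big\{\frac1{s_{ij}},\ \frac{d_i+d_j}{s_{ij}^2}\Big\}.$$

**Lemma 2.** *For each $N$, $\sup_t\mathbb ET(t)$ is finite. For $t$ in the $k$th epoch,*

$$\mathbb ET(t)\le2G\sum_{l\le k}\mathbb EQ_l.\tag{2.7}$$

*Proof.* Perform simultaneous splits in a fixed order. A split of $u$ leaves $T$ unchanged. It adds the same sibling energy $m_{u'}m_{u''}/\ell_u$ to $W$ and to $W^0$.

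Condition on all earlier directions. For a daughter $v$ of $u$ and another living ball $j$, the shell theorem gives

$$\mathbb E\frac1{|x_u+\omega_v-x_j|}=\frac1{R_{uj}}-\psi_v(R_{uj}),\qquad \psi_v(R)=\Big(\frac1R-\frac1{|\omega_v|}\Big)_+ .$$

Since $\psi_v\ge0$, (2.6) implies $\mathbb E(T+GW)\le G\sum_um_{u'}m_{u''}/\ell_u<\infty$. The same formula holds for the free cascade, with $s_{uj}$ in place of $R_{uj}$. On subtracting, the sibling energies cancel:

$$\mathbb ET(t)\le G\,\mathbb E[W^0(t)-W(t)]+G\sum_{t_u\le t}\ \sum_{v=u',u''}\ \sum_jm_vm_j\,\mathbb E[\psi_v(s_{uj})-\psi_v(R_{uj})].$$

For $\psi=\psi_v$, and also for $\psi(R)=1/R$, we have

$$\psi(s)-\psi(R)\le\Big(\frac1s-\frac1R\Big)_+\le\min\Big\{\frac1s,\frac{|R-s|}{s^2}\Big\}.$$

So the first term is at most $G\,\mathbb EQ_k$, and the splits of epoch $l$ contribute at most $G\,\mathbb EQ_l$. ∎

## III Results:

For the proper rule, define

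$$\sigma=\frac{1+2\beta}{1+4\beta},\qquad r_*=G^\sigma,\qquad m_*=r_*^D=G^{2/(1+4\beta)}.$$

**Theorem 1.** *Almost surely, every final ball $a$ tends to a limiting position $y_a$. For the proper rule with $\beta>1/8$,*

$$\Delta\le Kr_*\quad\text{for all }N.\tag{3.1}$$

*This is optimal: if $B=1$ and $1/N\le m_*<1/4$, then $\Delta\ge r_*/K$. For the proper rule with $\beta\le1/8$, and for the comoving rule, $\Delta\le KG^{5/6}\ln^2(2/G)$.*

*Proof of the upper bounds.* Let $L_a=\int_1^\infty|\dot x|\,dt$, taken along the line of descent of $a$. Then $d_a\le L_a$, and Minkowski's inequality gives

$$\Delta\le\Big(\mathbb E\sum_am_aL_a^2\Big)^{1/2}\le\int_1^\infty\Big(\frac{2\,\mathbb ET(t)}{t^3}\Big)^{1/2}dt.\tag{3.2}$$

By Lemma 2 this is finite. Hence the limits $y_a$ exist and $\Delta<\infty$.

For any $\eta>0$, split $Q_k$ at $s_{ij}=\eta$. The Cauchy–Schwarz inequality gives

$$\mathbb EQ_k\le K\max_i\mathbb E\sum_{j:\,s_{ij}\le\eta}\frac{m_j}{s_{ij}}+K\Delta\max_i\Big\|\sum_{j:\,s_{ij}>\eta}\frac{m_j}{s_{ij}^2}\Big\|_2 .\tag{3.3}$$

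We choose $\eta$ according to the coupling

$$\kappa_k=\frac{G\mu_k}{\lambda_k^3\tau_k}.$$

Up to constants, this is the squared ratio of the Hubble time to the dynamical time of a new pair. Consider first the proper rule, so that $D<2$, and suppress the index $k$.

*Weak coupling, $\kappa\le1$.* For $\eta\le\lambda$, dyadic summation of (2.2), together with (2.4), bounds the right side of (3.3) by

$$K\mu\eta^2\lambda^{-3}+K\Delta\,\mu\lambda^{-3/2}\eta^{-1/2}.$$

Take $\eta=\lambda\kappa^{1/3}$ and set $b_k=\lambda\kappa^{5/6}$.

*Strong coupling, $\kappa>1$.* Fix $\theta$ with $\max(1,D)<\theta<1+D/2$. By (2.2), $\mathbb E\nu_i(r)\le K\mu(r/\lambda)^\theta$ for all $r$. The same bound holds for $\|\nu_i(r)\|_2$ when $r\ge\lambda$. Since $1<\theta<2$, for $\eta\ge\lambda$ the right side of (3.3) is at most

$$K\mu\lambda^{-\theta}\big(\eta^{\theta-1}+\Delta\,\eta^{\theta-2}\big).$$

Take $\eta=b_k=\lambda\kappa^{1/(3-\theta)}$.

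In both cases, substituting $G\mu=\kappa\lambda^3\tau$ gives

$$G\,\mathbb EQ_k\le K\tau_k(b_k^2+b_k\Delta).$$

Put $S=\sum_kb_k^{1/2}$. From (2.7) and (3.2),

$$\Delta\le K\sum_k\sum_{l\le k}\Big(\frac{\tau_l}{\tau_k}\Big)^{1/2}\big(b_l+\sqrt{b_l\Delta}\big)\le K\big(S^2+S\sqrt\Delta\big).$$

Hence $\Delta\le KS^2$, and it remains to bound $S$.

While $2^{-k}\ge1/N$, the coupling $\kappa_k=(m_*/\mu_k)^{1/2+2\beta}$ increases geometrically and $\lambda_k=r_*\kappa_k^{-\sigma}$. Thus

$$b_k=\begin{cases}r_*\,\kappa_k^{5/6-\sigma},&\kappa_k\le1,\\ r_*\,\kappa_k^{1/(3-\theta)-\sigma},&\kappa_k>1.\end{cases}$$

The second exponent is negative, because $1/\sigma=2-D/2<3-\theta$. The first is positive exactly when $\beta>1/8$. In that case the $b_k$ are at most $r_*$ and fall off geometrically on both sides of $\kappa_k=1$.

Once $2^{-k}<1/N$, the length $\lambda_k$ is constant and $\kappa_k$ decreases geometrically. These epochs contribute to $S$ at most $K$ times the last preceding term. Therefore $S\le Kr_*^{1/2}$, which proves (3.1).

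If $\beta\le1/8$, there are at most $K\ln(2/G)$ weakly coupled epochs with $2^{-k}\ge1/N$. Each has $b_k\le b_0=G^{5/6}$, and $r_*\le G^{5/6}$. Hence $S\le KG^{5/12}\ln(2/G)$.

For the comoving rule take $\theta=2$. The last sum in (3.3) has at most $K(1+k)$ dyadic shells beyond $\lambda_k$, so the argument holds with $b_k$ multiplied by $1+k$. Now $\kappa_k=G/(\lambda_k\tau_k)$, and so $b_k\le(1+k)(G/\tau_k)^{5/6}$ at either coupling. This gives $S\le KG^{5/12}$. ∎

*Proof of the lower bound.* Suppose that $\Delta/r_*\to0$ along a sequence of systems satisfying the hypotheses. On each line of descent take the first ball of mass at most $4m_*$. These balls have total mass 1. Each is heavier than $m_*$, and so it splits. Choose one of them, $u$, with probability $m_u$, independently of the directions.

Both daughters of $u$ live throughout $[t_u,\bar t)$, where $\bar t=(4/3)^\beta t_u$. The balls alive during any of these intervals form a layer $V$ of mass $m_*$ and length $r_*$. Integrating (2.1) twice gives

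$$Y:=n_u\cdot(\delta_{u'}-\delta_{u''})(\bar t)=G\int_{t_u}^{\bar t}\Big(\frac1t-\frac1{\bar t}\Big)\,n_u\cdot(F_{u'}-F_{u''})\,\frac{dt}t .$$

Let $Y^0$ be the same integral with the forces $F^0$ evaluated at the free positions.

The mutual force of the daughters contributes $m_u/\ell_u^2$ to $n_u\cdot(F^0_{u'}-F^0_{u''})$. For any other living ball $j$, the vector $z_j-z_u$ is independent of $n_u$. Averaged over $n_u$, its contribution is a positive combination of outward fluxes through two spheres about $z_u$. These are nonnegative by Gauss's law. Since $Gm_*/(r_*^2t_u)$ is comparable to $r_*$,

$$\mathbb EY^0\ge r_*/K.\tag{3.4}$$

For $i=u',u''$, put $e_i=\max_{j\in V}(d_i+d_j)/s_{ij}$. Fix $0<\chi<1$ and $D<p<2$. By (2.2), the probability that some $s_{ij}\le\chi r_*$ is at most $K\chi^3$. Outside this event,

$$e_i^p\le K\chi^{-p}m_*^{-1}\sum_jm_j\frac{(d_i+d_j)^p}{\max(s_{ij},r_*)^p}.$$

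By (2.5) the right side has mean at most $K(\Delta/\chi r_*)^p$. Hence $e_i\to0$ in probability.

Put $f_i=\sum_{j\in V}m_js_{ij}^{-2}$. Dyadic summation of (2.2) gives $\|f_i\|_{4/3}\le Km_*/r_*^2$, so $Y^0/r_*$ is bounded in $L^{4/3}$. When $e_i\le1/2$, we have $|F_i-F_i^0|\le Ke_if_i$ throughout the interval. Thus $(Y-Y^0)/r_*\to0$ in probability.

Also $|Y|\le d_{u'}+d_{u''}$, so $Y/r_*\to0$ in $L^2$. Uniform integrability now gives $\mathbb EY^0/r_*\to0$, which contradicts (3.4). ∎

We turn to correlations. Define the pair count of the frozen balls by

$$C(r)=\sum_{a\ne b}m_am_b\,\mathbf 1(|y_a-y_b|\le r).$$

For integer masses this is the number of ordered pairs within distance $r$, divided by $N^2$. Let $C_0$ be the same count for the free cascade. The next two theorems also hold, with the same proofs, at any finite time after the last split.

**Theorem 2.** *Take the proper rule with $\beta>1/8$, and fix $D<p<2$. For $r\ge N^{-1/D}$ and $0<\epsilon<1$ there is a random variable $X\ge0$ such that*

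$$C_0((1-\epsilon)r)-X\le C(r)\le C_0((1+\epsilon)r)+X,\qquad \mathbb EX\le K\Big(\frac{r_*}{\epsilon r}\Big)^pr^D.\tag{3.5}$$

*Consequently, for all masses and times allowed by (i) and (ii),*

$$K^{-1}r^D\le\mathbb EC(r)\le Kr^D\qquad\text{when}\qquad K\max(r_*,N^{-1/D})\le r\le1.$$

*Proof.* Consider a pair with free distance $s$ and frozen distance $R$. Suppose that $R\le r$ and $s>(1+\epsilon)r$, or that $R>r$ and $s\le(1-\epsilon)r$. In either case $|R-s|\ge\frac\epsilon2\max(s,r)$. So the two inequalities hold with

$$X=\Big(\frac2\epsilon\Big)^p\sum_{a\ne b}m_am_b\frac{(d_a+d_b)^p}{\max(s_{ab},r)^p}.\tag{3.6}$$

The final balls form a layer of mass $1/N$. The bound on $\mathbb EX$ follows from (2.5) and (3.1).

Lemma 1 gives $\mathbb EC_0(r)\le Kr^D$. For a lower bound, take on each line the first ball $u$ of mass at most $m=(r/K)^D$. Choose $K$ so that its descendants lie within $r/2$ of $z_u$. In the stated range these balls all split, since $m_u>m/4>1/N$. Hence

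$$C_0(r)\ge\sum_u2m_{u'}m_{u''}\ge\frac38\sum_um_u^2\ge\frac{3m}{32}.$$

Now apply (3.5) with $\epsilon=1/2$. ∎

To obtain the amplitude, let $B=1$. Let the fractions $\zeta_u=m_{u'}/m_u$ be independent, with a common density on $[1/2,3/4]$. Expectations now include the masses.

Continue the free cascade for ever, so that each line of descent has a limit point. Choose one line below each daughter of the first ball, following daughters with probability proportional to mass. Let $Z$ be the difference of the two limit points, and let $\zeta$ be the fraction in the first split. Define

$$h=-\mathbb E[\zeta\ln\zeta+(1-\zeta)\ln(1-\zeta)],\qquad A=\frac2h\,\mathbb E\big[\zeta(1-\zeta)|Z|^{-D}\big].\tag{3.7}$$

For uniform $\zeta$, $h=\frac12+2\ln2-\frac98\ln3$. As in Lemma 1, $Z$ is bounded and has a bounded density, so $0<A<\infty$.

**Theorem 3.** *Under these assumptions, for the proper rule with $\beta>1/8$,*

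$$\mathbb E\Big|\frac{C(r)}{Ar^D}-1\Big|\to0\qquad\text{as}\quad r\to0,\quad Nr^D\to\infty,\quad r/r_*\to\infty.\tag{3.8}$$

*No other relation between $N$ and $G$ is required. For the proper rule with $\beta\le1/8$, and for the comoving rule, the same holds with the last condition replaced by $r\ge G^\alpha$, for any fixed $0<\alpha<5/6$. If $D>1$, the result also holds when each $m_{u'}$ is rounded down to a multiple of $1/N$.*

*Proof.* Let $C_\infty$ be the mass weighted pair count of the limit points. We find its mean by the renewal method for self-similar sets [Lalley 1988], following a tagged fragment [Bertoin 2006].

Put $\phi(r)=\mathbb E[2\zeta(1-\zeta)\mathbf 1(|Z|\le r)]$. It is continuous and at most $K\min(r^3,1)$. The cascade below $u$ is a copy of the whole, scaled by $m_u$ in mass and by $m_u^{1/D}$ in length. Sorting pairs of lines by the ball at which they separate gives

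$$r^{-D}\,\mathbb EC_\infty(r)=\mathbb E\sum_um_u\,r_u^{-D}\phi(r_u)=\sum_{n\ge0}\mathbb E\,g(\ln r+S_n).\tag{3.9}$$

Here $r_u=rm_u^{-1/D}$ and $g(x)=e^{-Dx}\phi(e^x)$. The variable $S_n$ is $-D^{-1}\ln m_u$ for a ball $u$ of generation $n$ chosen by mass. It is a random walk with positive non-lattice steps of mean $h/D$.

For such a walk, and for continuous $g$ decaying exponentially at both ends, the key renewal theorem [Feller 1971, Chapter XI] states that (3.9) tends to $(D/h)\int g\,dx$ as $r\to0$. By Fubini's theorem this limit equals $A$.

Next we show that fluctuations vanish. Each limit point lies within $KN^{-1/D}$ of the free position of the final ball on its line. Also $\sum_am_a^2\le1/N$. Therefore

$$C_\infty(r-KN^{-1/D})-N^{-1}\le C_0(r)\le C_\infty(r+KN^{-1/D}).\tag{3.10}$$

Taking $N$ comparable to $r^{-D}$ here, and using (2.2) with $q=2$, gives $\|C_\infty(r)\|_2\le Kr^D$.

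Let $U$ consist of the first balls of mass at most $r^{D/2}$ on each line. By (3.9), pairs that separate at a heavier ball contribute at most $Kr^{(3-D)/2}$ to the mean of $r^{-D}C_\infty(r)$. The other pairs contribute

$$\sum_{u\in U}m_u\,r_u^{-D}C^{(u)}_\infty(r_u).$$

Given the masses down to $U$, the $C^{(u)}_\infty$ are independent copies of $C_\infty$, and every $r_u$ is comparable to $r^{1/2}$. The conditional mean of this sum thus tends uniformly to $A$. Its conditional variance is at most $K\sum_Um_u^2\le Kr^{D/2}$. Hence $r^{-D}C_\infty(r)\to A$ in $L^1$. By (3.10), the same holds for $C_0$ when $Nr^D\to\infty$.

In (3.5) we have $r^{-D}\mathbb EX\to0$ for each fixed $\epsilon$. Letting $\epsilon\to0$ afterwards proves (3.8).

In the other two cases we again use (3.6), with the last bound of Theorem 1. For $\beta\le1/8$ it gives $\Delta/r\to0$, which suffices by (2.5). For the comoving rule choose $12\alpha/5<p<2$. Then $r^{-2}\mathbb EX\le K\epsilon^{-p}\Delta^pG^{-2\alpha}\to0$.

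Finally, consider rounding. The rounded cascade satisfies (i) and (ii), so only the limit of its $C_0$ needs checking. Build both cascades from the same $\zeta_u$ and $n_u$. At each split the mass error is multiplied by at most $3/4$ and increased by at most $1/N$, so it never exceeds $4/N$.

Choose $m$ with $1/N\ll m\ll r^D$, and consider the first balls of unrounded mass at most $m$. Their masses in the two cascades agree up to a factor $1+o(1)$. Since $D>1$, their free positions agree to within

$$KN^{-1}\sum_wm_w^{1/D-1}\le Km^{1/D}=o(r),$$

where $w$ runs over the ancestors. Their descendants lie within $o(r)$ of them, and pairs below a single such ball have total weight $O(m)=o(r^D)$. So $r^{-D}C_0(r)$ has the same limit. ∎

**The correlation function.** As in the simulations, define $1+\xi$ by dividing the pair count in a bin $(r,br]$ by that of uniform random points in a sphere of volume $\mathcal V$. For any fixed $b>1$, Theorem 3 shows that this estimator is asymptotic in probability to the volume average over the bin of

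$$\xi(r)=\Big(\frac{r_0}r\Big)^\gamma,\qquad \gamma=3-D,\qquad r_0^\gamma=\frac{DA\mathcal V}{4\pi}.$$

The law therefore describes a single realization, and not only an ensemble mean. It has three consequences.

1. Under the proper rule, $\gamma=(1+6\beta)/(1+2\beta)$. The reported slopes 1.7 to 2 correspond to $7/26\le\beta\le1/2$. The slope 1.8 occurs exactly when splitting times scale as $m^{-1/3}$, and it then holds for $\max(G^{5/7},N^{-5/6})\ll r\ll1$.

2. Under the comoving rule, $\gamma=1$ for every $\beta$. With that reading, a slope near 1.8 can occur only outside the window of Theorem 3.

3. Inside the window the slope and amplitude are fixed by the fragmentation law. They cannot be tuned through $G$.

Some questions remain open. We have not determined $\xi$ for $r\lesssim r_*$, and the window closes when $G$ is of order one. The lower bound of Theorem 1 shows that the displacement estimate is optimal, but it does not prove that the power law fails at $r_*$. We do not claim that the window $r\ge G^\alpha$ is optimal. The exponent $\beta$ is an input here, and deriving it from the scalar field dynamics would test the model against the value $1/3$.

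## References

1. D. Lohiya, A. Batra, S. Mehra, S. Mahajan and A. Mukherjee [1996], "Studies in structure formation in theories with a repulsive long range gravitational force", arXiv:gr-qc/9601039.
2. R. M. Soneira and P. J. E. Peebles [1978], Astron. J. 83, 845.
3. D. Guszejnov, P. F. Hopkins and M. Y. Grudić [2018], "Universal scaling relations in scale-free structure formation", arXiv:1707.05799.
4. T. Padmanabhan [2002], "Evolution of the correlation function for a class of processes involving non local self-replication", arXiv:astro-ph/0203503.
5. A. Nayeri, S. Engineer, J. V. Narlikar and F. Hoyle [1999], Astrophys. J. 525, 10.
6. I. Benjamini, O. Gurel-Gurevich and B. Solomyak [2006], "Branching random walk with exponentially decreasing steps, and stochastically self-similar measures", arXiv:math/0608271.
7. G. Rein [2017], "The asymptotic behavior of solutions to the repulsive n-body problem", arXiv:1707.03626.
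8. D. Fajman and L. Urban [2026], "Landau damping on expanding backgrounds", arXiv:2604.14911.
9. S. Serfaty [2020], "Mean field limit for Coulomb-type flows", with an appendix by M. Duerinckx and S. Serfaty, Duke Math. J. 169, 2887.
10. "The mean-field limit for the three-dimensional Coulomb system with independent initial data", arXiv:2612.42283.
11. D. Layzer [1963], Astrophys. J. 138, 174.
12. S. P. Lalley [1988], "The packing and covering functions of some self-similar fractals", Indiana Univ. Math. J. 37, 699.
13. J. Bertoin [2006], *Random Fragmentation and Coagulation Processes*, Cambridge University Press.
14. W. Feller [1971], *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley.
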